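\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Least discriminants and Kummer surfaces]
{On $K3$ surfaces of least discriminant and rational maps to Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's Hodge-theoretic criterion for a $K3$ surface to dominate a given Kummer surface.
The main observation is that, among the $K3$ surfaces dominated by a fixed one of Picard number at least $5$,
those of least discriminant have maximal transcendental lattice.
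\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This note concerns the extent to which periods detect rational maps between $K3$ surfaces.
For a surface $X$ we write $T_X$ for the transcendental lattice with its Hodge structure,
and $T_X(n)$ for the same lattice with the form multiplied by $n$.
A dominant rational map $X\dashrightarrow Y$ of degree $n$ between $K3$ surfaces
gives a Hodge isometry $T_X\otimes\Q\simeq T_Y(n)\otimes\Q$.
Shafarevich asked for a converse.

\begin{problem}[\cite{Ni} Question 1.1]\label{problem}
Suppose that two complex algebraic $K3$ surfaces $X$, $Y$ admit a Hodge isometry
$T_X\otimes\Q\simeq T_Y(n)\otimes\Q$ for some $n>0$.
Must $X$ dominate $Y$?
\end{problem}

Positive answers were given by Inose and Shioda \cite{S-I}, \cite{In} in Picard number $20$,
and by Nikulin and Shafarevich \cite{Ni} in Picard number $19$.
Ma proved the following more general result, and our aim is to simplify its proof.

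\begin{theorem}[\cite{Ma2} Theorem 1.2]\label{main}
Let $Y$ be a complex algebraic $K3$ surface dominated by a Kummer surface.
A complex algebraic $K3$ surface $X$ admits a dominant rational map to $Y$ if and only if
$T_X\otimes\Q$ is Hodge isometric to $T_Y(n)\otimes\Q$ for some integer $n>0$.
\end{theorem}

As in \cite{Ma2}, the map will be a composition
\begin{equation}\label{chain}
X\dashrightarrow Z\dashrightarrow \Km B\dashrightarrow \Km A\dashrightarrow Y,
\end{equation}
where the second arrow is a double covering supplied by a theorem of Morrison \cite{Mo}
and the third comes from an isogeny.
The difficulty is to find the first arrow.
In \cite{Ma2} the surface $Z$ is specified beforehand:
one embeds $T_X$ into $U^3$, by cases according to its rank,
and realizes the primitive closure by the surjectivity of the period map.
One then has to join $X$ to $Z$ through further surfaces given by their periods,
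and to recognize each of them as a Jacobian fibration of its predecessor.
This is done in \cite{Ma1} by means of a classification of twisted Fourier--Mukai partners.

Here we take for $Z$ \emph{any $K3$ surface of least discriminant dominated by $X$}.
The first arrow then exists by definition, and no surface has to be constructed or recognized.
All we need to know about a Jacobian fibration is its discriminant.
A few lines show that $T_Z$ has no proper even overlattice (Theorem \ref{maximal}),
and this yields the hypothesis of Morrison's theorem in all ranks at once.
Twisted partners play no role, and outside the two quoted results,
Proposition \ref{Jacobian} and Theorem \ref{Morrison},
we use neither the Torelli theorem nor the surjectivity of the period map.

Several ingredients come from earlier work.
The use of Jacobian fibrations for Problem \ref{problem}, their relation to overlattices of $T_X$,
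and the splitting of $U$ from a maximal overlattice all appear in \cite{Ma1}, \cite{Ma2}.
The discriminant formula is due to Keum \cite{Ke}.
Logan and Weinstein \cite{L-W} also enlarge Picard lattices by Jacobian fibrations,
in their work on $K3$ surfaces over algebraically closed fields that dominate some Kummer surface of product type.

All varieties are complex and projective, and $\Km A$ is the Kummer surface of an Abelian surface $A$.
We write $NS_X$ for the N\'eron--Severi lattice of $X$, $\rho(X)$ for its rank,
and call $\delta(X)=|\det NS_X|$ the discriminant of $X$.
Lattices are even and nondegenerate.
We put $L_\Q=L\otimes\Q$ and denote by $L^\vee\subset L_\Q$ the dual of $L$.
The lattice $U$ has a basis $e,f$ with $(e,e)=(f,f)=0$ and $(e,f)=1$.
Rescaling $e$ shows that $U(n)_\Q\simeq U_\Q$ for all $n>0$.

\section{Maximal transcendental lattices}\label{sec2}

Let each of $S$, $S'$ be a $K3$ surface or an Abelian surface.
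We write $S\sim S'$ if there is a Hodge isometry $T_S\otimes\Q\simeq T_{S'}(n)\otimes\Q$ for some integer $n>0$.
This is an equivalence relation, because multiplication by $n$ identifies $T_S(n^2)\otimes\Q$ with $T_S\otimes\Q$.
We have
\begin{equation}\label{necessary}
S \text{ dominates } S' \quad\Longrightarrow\quad S\sim S'.
\end{equation}
Indeed, blowing up does not change $T_S$, so pullback by a map of degree $n$ embeds
$T_{S'}(n)\otimes\Q$ isometrically into $T_S\otimes\Q$.
The image is a rational Hodge substructure whose complexification contains $H^{2,0}(S)$,
hence is the whole space.

We recall two standard facts on elliptic fibrations, which are not required to have a section.

\begin{proposition}[\cite{PS-S} Section 3, \cite{Ke} Lemma 2.1; see also \cite{Hu} Chapter 11]\label{Jacobian}
Let $X$ be a $K3$ surface and $f\in NS_X$ a primitive isotropic vector.
Write $(f,NS_X)=d\Z$ with $d>0$.

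$(1)$ Some isometry of $NS_X$ sends $f$ to the fiber class of an elliptic fibration $X\to\proj^1$.

$(2)$ The relatively minimal Jacobian fibration $J$ of this fibration is a $K3$ surface,
and $\delta(J)=\delta(X)/d^2$.
\end{proposition}

In this situation $X$ dominates $J$.
To see this, choose a divisor $D$ of degree $d$ on the fibers,
and send a point $x$ of a smooth fiber $F$ to the class of $dx-D|_F$ in $\operatorname{Pic}^0(F)$.
On each such fiber this is multiplication by $d$ up to translation, so it is surjective.

A lattice $L$ is \emph{maximal} if no larger even lattice in $L_\Q$ contains it.
Equivalently, every $t\in L^\vee$ with $(t,t)\in2\Z$ lies in $L$.
Since $L^\vee/L$ is finite, every lattice has a maximal overlattice.
We shall twice use the following remark:
\begin{equation}\label{split}
f\in L,\quad (f,f)=0,\quad (f,L)=\Z \quad\Longrightarrow\quad L\simeq U\oplus L'.
\end{equation}
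For if $(f,x)=1$, then $f$ and $e=x-\frac12(x,x)f$ span a copy of $U$,
which splits off because it is unimodular.

\begin{theorem}\label{maximal}
Let $X$ be a $K3$ surface with $\rho(X)\geq5$.
Among the $K3$ surfaces dominated by $X$, including $X$ itself, let $Z$ be one with $\delta(Z)$ least.
Then $T_Z$ is maximal.
\end{theorem}

\begin{proof}
Put $N=NS_Z$.
Every primitive isotropic $f\in N$ satisfies $(f,N)=\Z$,
since otherwise $Z$, and hence $X$, would dominate a $K3$ surface of smaller discriminant
by Proposition \ref{Jacobian}.
Thus a rational multiple $cf$ lies in $N^\vee$ only when $c\in\Z$. In other words,
\begin{equation}\label{isotropic}
\text{every isotropic vector of $N^\vee$ lies in $N$.}
\end{equation}
By \eqref{necessary} the indefinite lattice $N$ has rank $\rho(X)\geq5$,
so it contains a primitive isotropic vector by Meyer's theorem.
Hence $N=U\oplus N'$ by \eqref{split}. Let $e,f$ be the standard basis of this $U$.

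Now let $t\in T_Z^\vee$ satisfy $(t,t)\in2\Z$.
As $T_Z$ is primitive in the unimodular lattice $H^2(Z,\Z)$,
there is $w\in N^\vee$ with $t+w\in H^2(Z,\Z)$.
Subtracting an element of $U$, we may assume that $w\perp U$.
The number $(w,w)=(t+w,t+w)-(t,t)$ is an even integer, say $2k$.
Then
\[
w+e-kf\in N^\vee
\]
is isotropic, so $w\in N$ by \eqref{isotropic}.
Therefore $t\in H^2(Z,\Z)$, that is, $t\in T_Z$.
\end{proof}

Keum used his formula to show that, for certain N\'eron--Severi lattices, every elliptic fibration has a section.
The proof above runs in the opposite direction:
every elliptic fibration on $Z$ has a section, and this constrains the lattice.

\section{Domination of Kummer surfaces}\label{sec3}

We now pass from the surface $Z$ of Theorem \ref{maximal} to a Kummer surface.
We need one implication of Morrison's theorem on Shioda--Inose structures.

\begin{theorem}[\cite{Mo} Theorem 6.3]\label{Morrison}
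If the transcendental lattice of a $K3$ surface $Z$ embeds primitively into $U^3$,
then there are an Abelian surface $B$ and a rational map $Z\dashrightarrow\Km B$ of degree $2$.
\end{theorem}

For a maximal lattice this hypothesis can be tested over $\Q$.

\begin{lemma}\label{primitive}
Let $T$ be a maximal lattice such that $T_\Q$ embeds isometrically into $U^r_\Q$.
Then $T$ embeds primitively into $U^r$.
\end{lemma}

\begin{proof}
Choose an even lattice $T'$ spanning the orthogonal complement of $T$ in $U^r_\Q$,
and a maximal overlattice $L$ of $T\oplus T'$.
Since $T$ is maximal, $L\cap T_\Q=T$, so $T$ is primitive in $L$.

It remains to see that a maximal lattice $L$ with $L_\Q\simeq U^r_\Q$ is isometric to $U^r$.
If $r>0$, take a primitive isotropic $f\in L$ and write $(f,L)=d\Z$ with $d>0$.
The isotropic vector $f/d\in L^\vee$ lies in $L$ by maximality, so $d=1$.
By \eqref{split} we have $L\simeq U\oplus L'$.
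Here $L'$ is maximal, and $L'_\Q\simeq U^{r-1}_\Q$ by Witt cancellation.
We conclude by induction on $r$.
\end{proof}

The next lemma is a well-known rational form of Shioda's Torelli theorem for Abelian surfaces \cite{Sh}.
It is used in \cite{Ma2} without proof.
For completeness we derive it from the classical Klein correspondence.

\begin{lemma}\label{isogeny}
Abelian surfaces $A$ and $B$ with $A\sim B$ are isogenous.
\end{lemma}

\begin{proof}
Put $V=H^1(A,\Q)$ and $W=H^1(B,\Q)$, so that $H^2(A,\Q)=\wedge^2V$ and $H^2(B,\Q)=\wedge^2W$.
Fix a Hodge isometry $T_A\otimes\Q\simeq T_B(n)\otimes\Q$.
Both $\wedge^2V$ and $(\wedge^2W)(n)$ are isometric to $U^3_\Q$,
so by Witt's theorem it extends to an isometry $g:\wedge^2V\to(\wedge^2W)(n)$.
The complexification of $g$ sends $\wedge^2V^{1,0}$ to $\wedge^2W^{1,0}$.

The quadric of isotropic vectors in $\proj(\wedge^2V)$ is the Grassmannian of lines in $\proj(V)$.
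A plane on this quadric consists either of the lines through a point of $\proj(V)$,
or of the lines in a plane of $\proj(V)$ (\cite{G-H} Chapter 6, Section 2).
So the variety of planes on the quadric is $\proj(V)\sqcup\proj(V^*)$,
and this identification is defined over $\Q$.
The planes through the complex point $\wedge^2V^{1,0}$ form the subset
$\proj(V^{1,0})\sqcup\proj(\Ann V^{1,0})$, where $\Ann$ denotes the annihilator.
The same description holds for $W$.

Consequently $g$ induces an isomorphism over $\Q$ from $\proj(V)$ to $\proj(W)$ or to $\proj(W^*)$,
carrying $\proj(V^{1,0})$ to $\proj(W^{1,0})$ or to $\proj(\Ann W^{1,0})$ respectively.
Such an isomorphism of projective spaces comes from a $\Q$-linear map.
This map is an isomorphism of Hodge structures from $H^1(A,\Q)$ to $H^1(B,\Q)$ or to $H^1(\widehat B,\Q)$,
where $\widehat B$ is the dual of $B$.
Thus $A$ is isogenous to $B$ or to $\widehat B$, and these two are isogenous to each other.
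\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by \eqref{necessary}.
Conversely, suppose that $X\sim Y$, and let $\Km A$ dominate $Y$.
Then $A$ dominates $Y$, so $X\sim A$.
In particular $T_X$ has rank at most $5$, and $\rho(X)\geq17$.

By Theorem \ref{maximal}, $X$ dominates a $K3$ surface $Z$ with $T_Z$ maximal.
Since $Z\sim X\sim A$, for some $m>0$ we have
\[
T_Z\otimes\Q\;\simeq\; T_A(m)\otimes\Q\;\subset\; H^2(A,\Q)(m)\;\simeq\; U^3_\Q .
\]
By Lemma \ref{primitive} and Theorem \ref{Morrison}, $Z$ dominates a Kummer surface $\Km B$.
Now $B\sim\Km B\sim Z\sim A$ by \eqref{necessary}, so Lemma \ref{isogeny} gives an isogeny $B\to A$.
It commutes with $-1$ and therefore induces a dominant rational map $\Km B\dashrightarrow\Km A$.
All the arrows of \eqref{chain} are now in place and dominant, so $X$ dominates $Y$.
\end{proof}

\end{document}
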